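# The Triplet Phase of the Half-Filled Hubbard Chain with Correlated Hopping: Rigorous Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the half-filled Hubbard chain with correlated hopping is known from finite chains and from bosonization. We prove two parts of it. For $t_{AB}$ slightly below $t_{AA}=t_{BB}=1$ there is a line $U_c=16(1-t_{AB})/\pi+O((1-t_{AB})^2)$ such that the charge and spin gaps vanish in the thermodynamic limit for $|U|\le U_c$. Triplet pairing dominates for $|U|<U_c$ by nearly a full power of the logarithm of the distance, and it loses this advantage exactly at $U_c$. The proof is a convergent renormalization group that includes umklapp scattering. For $U=0$ and every $t_{AB}>1$ we also show, on all even rings, that the singlet-triplet crossings behind the jumps of the Berry phases never occur.

---

Whether an electronic interaction can keep a half-filled band gapless and make it pair is a basic question for correlated electrons. In one dimension umklapp scattering usually opens a Mott gap. The Hubbard chain with correlated hopping is believed to be an exception. Aligia, Hallberg, Batista and Ortiz [1] located the jumps of the charge and spin Berry phases on rings of up to 12 sites and found four phases. In one of them both gaps vanish and triplet superconducting (TS) correlations dominate. Bosonization gives its boundaries to first order in the couplings [2,3], and one-loop scaling gives the logarithmic corrections [3,4]. Exact solutions are known only for $t_{AB}=0$ [5] and for the Hubbard chain [6]. The competing phases differ by exponentially small gaps and by logarithms, which calculations on finite chains cannot settle.

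The constructive renormalization group controls such effects. With it, Benfatto, Falco and Mastropietro [7] constructed the ground state of weakly repulsive extended Hubbard chains and obtained the logarithmic exponents up to errors of the order of the coupling. Their theorem excludes half filling, where umklapp scattering is marginal. It also relies on the vanishing of a beta function, which is derived from Ward identities of an auxiliary model [7,8].

In this Letter we construct the TS phase at half filling, up to and including its boundary. A selection rule under Euclidean rotations replaces the Ward identities. We then give an exact result on the topological transitions that holds at arbitrarily strong correlated hopping.

With $\delta=1-t_{AB}$, the Hamiltonian of Ref. [1] on a ring of even length $L$ is

$$
H=\sum_{j\sigma}(c^\dagger_{j\sigma}c_{j+1\sigma}+\mathrm{h.c.})\big[1-\delta\,(n_{j\bar\sigma}-n_{j+1\bar\sigma})^2\big]+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12). \tag{1}
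$$

It conserves the spin $S$ and the pseudospin $\eta$. Transforming the down electrons into holes exchanges the two and reverses $U$. Closed shell conditions (CSC) are periodic for $L=2$ mod 4 and antiperiodic for $L=0$ mod 4. Open shell conditions (OSC) are the opposite ones.

We use the correlation functions (CF) of Ref. [1]. They are $\chi_t(d)$ and $\chi_s(d)$ for the triplet and singlet pairs $c_{j\uparrow}c_{j+1\downarrow}\pm c_{j\downarrow}c_{j+1\uparrow}$, $\chi_{sz}(d)$ for $S^z_j$, and $\chi_c(d)$ for $n_j-1$. By symmetry, the bond spin-density-wave CF has the modulus of $\chi_t$, and the on-site pair CF has that of $\chi_c$. We write $\chi\approx[\mu]$ if

$$
(\ln d)^{\mu-C\delta}\le d^2|\chi(d)|\le(\ln d)^{\mu+C\delta}
$$

for all sufficiently large $d$, and $\chi\lesssim[\mu]$ if the upper bound holds. Constants $C,c>0$ never depend on $\delta$, $U$ or $L$.

**Theorem 1.** *There is $\delta_0>0$ such that for each $0<\delta<\delta_0$ there is a value*

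$$
U_c=16\,\delta/\pi+O(\delta^2)
$$

*with the following properties. For $|U|\le U_c$ the ground-state CF with CSC converge as $L\to\infty$, and the charge and spin gaps tend to zero. In the limit,*

$$
\begin{aligned}
|U|<U_c:&\qquad \chi_t\approx[1], &&\chi_{sz},\chi_c,\chi_s\lesssim[0],\\
U=U_c:&\qquad \chi_t,\chi_{sz}\approx[\tfrac12], &&\chi_c,\chi_s\lesssim[0].
\end{aligned}\tag{2}
$$

*At $U=-U_c$ the roles of $\chi_{sz}$ and $\chi_c$ are exchanged.*

**Theorem 2.** *Let $U=0$, $t_{AB}>1$, and let $L\ge4$ be even. With OSC, $H$ has exactly two ground states. Both have $S=\eta=0$, and their wave vectors differ by $\pi$.*

The first-order line and the exponents in Eq. (2) agree with Refs. [2–4]. Theorem 1 establishes them for the lattice model with all higher orders controlled. It is proved in a) to f), where we take $0\le U\le6\delta$. Theorem 2 is proved in g), which needs only Eq. (3).

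**a)** $\underline{\text{Majorana form and scales.}}$ Put $c_{j\uparrow}=i^j(f^1_j+if^2_j)/2$ and $c_{j\downarrow}=i^j(f^3_j+if^4_j)/2$, with Majorana operators $f^a_j$. With $h^a_j=-if^a_jf^a_{j+1}$ and $v=2-\delta$,

$$
H=-\frac v4\sum_{j,a}h^a_j+\frac\delta4\sum_{j,\,a<b<c}h^a_jh^b_jh^c_j-\frac U4\sum_jf^1_jf^2_jf^3_jf^4_j. \tag{3}
$$

Spin and pseudospin act as SO(4) rotations of the flavor $a$ [9]. The $f^a_j$ are antiperiodic for CSC and periodic for OSC.

Each of our four operators has the form $if_j^T\Gamma f_{j'}$ with $j'=j$ or $j+1$. For $\chi_t$ the matrix $\Gamma$ is symmetric and traceless, so $(S,\eta)=(1,1)$. It is antisymmetric otherwise, with $(S,\eta)=(1,0)$ for $\chi_{sz}$ and $(0,1)$ for $\chi_c$ and $\chi_s$. By Schur's lemma we may take $\Gamma$ real.

We expand about the first term of Eq. (3), measure imaginary time $\tau$ in units of $1/v$, and write $z=\tau+ix$. Wick's theorem gives a Grassmann integral with covariance $\hat G(k)=2/(\sin k_1-ik_0)$, for which $\langle h^a_j\rangle=2/\pi$. We work in the plane first and return to rings in f).

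Let $\varphi(k)$ be a radial cutoff of Gevrey class $3/2$, equal to 1 for $|k|\le1/2$ and to 0 for $|k|\ge1$. Using it at the Fermi points $k_1=0,\pi$, split

$$
f_j(\tau)=f^{\rm uv}_j(\tau)+\psi_+(z)+(-1)^j\psi_-(z),\qquad z=\tau+ij .
$$

The field $f^{\rm uv}$ is integrated first. The fields $\psi_\pm$ are integrated in steps $n=0,1,\dots$, each followed by the rescaling $\psi(z)\to M^{-1/2}\psi(z/M)$. Here $M$ is a large odd integer. Step $n$ has covariance

$$
\hat g_{n,\pm}(k)=\frac{2[\varphi(k)-\varphi(Mk)]}{\pm M^n\sin(M^{-n}k_1)-ik_0},
$$

diagonal in flavor. The covariance $g_{\ge n}$ of this and all later steps is obtained by dropping $\varphi(Mk)$. As $n\to\infty$ it tends to $\Phi(|z|)/\pi z$ for $\psi_+$ and to the complex conjugate for $\psi_-$. The function $\Phi$ is real, with $\Phi(0)=0$ and $\Phi(\infty)=1$.

**b)** $\underline{\text{One step.}}$ Our framework follows Ref. [10]. A monomial is a product of $m$ factors $e\cdot D\psi_\pm(z)$, where $e\in\mathbb C^4$ is a unit vector and $D$ contains at most two derivatives $\partial,\bar\partial$. Its dimension is $m/2$ plus the number of derivatives.

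An effective action $V$, with statistical weight $e^V$, is an integral of even monomials against a complex measure. Constants are dropped. It is invariant under SO(4), under time translations, and under the shift $\psi_\pm(z)\to\pm\psi_\pm(z+i)$. Rescaling preserves the shift symmetry because $M$ is odd.

The norm $\|V\|$ is the total variation per unit area with weight $(4\kappa)^me^{\sqrt r}$, minimized over the measures that represent $V$. Here $r$ is the diameter of the set of points, and $\kappa$ is fixed below. An operator insertion at a given point is normed in the same way, except that the variation is taken over the whole plane and the given point is included in $r$.

We use the tree formula for fermionic cumulants [10,11]. The cumulant of $s$ monomials is a signed sum over sets of $s-1$ contractions that join them into a tree. Each term is the product of these covariances and an average of Pfaffians of the other contracted fields. In these Pfaffians the covariance between monomials $i$ and $i'$ is multiplied by $t_{ii'}$, a Gram matrix of unit vectors. Two properties of the covariances are needed.

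- **(A)** Such a Pfaffian of $m$ fields is at most $\kappa^m$. Since $\mathrm{Pf}^2=\det$, the Gram-Hadamard inequality gives this for $g_n$ and $g_{\ge n}$. The constant $\kappa$ is independent of $n$ and $M$, because $\varphi(k)/|k|$ is integrable.
- **(B)** The covariance $g_n$ and its derivatives decay as $e^{-c|z|^{2/3}}$, uniformly in $n$. Hence the integral $\alpha$ of their local suprema against $e^{\sqrt{|z|}}$ is finite.

On a monomial met by $l$ tree lines, the choice of tree, contracted and external fields costs at most $l!\,\kappa^{-l}(3\kappa)^m$. The weight $e^{\sqrt r}$ is submultiplicative along the tree. Cayley's formula therefore bounds the order-$s$ term of

$$
\mathcal E_n(V)=\ln\big\langle e^{V(\psi+\,\cdot\,)}\big\rangle_{g_n}
$$

by $(C\alpha)^{s-1}\|V\|^s$, in the norm with $\kappa^m$ in place of $(4\kappa)^m$. So $\mathcal E_n$ is analytic for small $V$. The same estimate holds with one or two vertices replaced by insertions. For two insertions at distance $r$ the weights supply a factor $e^{-\sqrt r}$.

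The field $f^{\rm uv}$ is treated in the same way on the lattice. Its covariance is bounded and has the decay in (B). Pedra and Salmhofer [12] proved that the time-ordered free covariance obeys the determinant form of (A), uniformly in volume and temperature, and that this property survives sums of covariances. This gives (A) for $f^{\rm uv}$. The resulting action satisfies $\|V_0\|\le C\delta$.

Let $\mathcal R_n=T_n+N_n$ be $\mathcal E_n$ followed by rescaling, with $T_n$ its linear part, so that $V_{n+1}=\mathcal R_n(V_n)$. The local part $\mathcal LV$ is defined by averaging over translations and keeping the quartic vertex at zero momentum and the quadratic vertex to first order in momentum. The symmetries exclude a mass term and leave

$$
\mathcal LV=\int d^2z\Big[\zeta\,\psi_+\!\cdot\bar\partial\psi_++\xi\,\psi_+\!\cdot\partial\psi_++\lambda\,\psi_+^1\psi_+^2\psi_+^3\psi_+^4+(\text{mirror terms in }\psi_-)+\frac\pi8\sum_{\nu=c,s}y_\nu\,J^\nu_+\!\cdot J^\nu_-\Big]. \tag{4}
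$$

We call the six chiral couplings $u$. The currents are $J^{\nu A}=i\psi^B\psi^C\pm i\psi^A\psi^4=\frac12\psi^T\sigma^{\nu A}\psi$, with $(A,B,C)$ a cyclic permutation of $(1,2,3)$. The upper sign gives the pseudospin ($\nu=c$) and the lower one the spin ($\nu=s$). Up to a sign, $\sigma^{cA}$ and $\sigma^{sA}$ are two commuting sets of Pauli matrices. The coupling $y_c$ contains umklapp scattering, and $\lambda$ splits the charge and spin velocities.

We define the running couplings by $\mathcal L_nV=\mathcal L\langle V(\psi+\cdot)\rangle_{g_{\ge n}}$, so that $\mathcal L_{n+1}T_n=\mathcal L_n$. Both $T_n$ and $\mathcal L_n$ fix the terms in Eq. (4), because the covariances vanish at $z=0$. For large $M$,

$$
\|T_nV\|\le\tfrac14\|V\|\qquad\text{if }\mathcal L_nV=0. \tag{5}
$$

To see this, consider first a functional annihilated by $\mathcal L$. In each monomial of dimension below 3, expand all fields about $z_1+is$ up to total dimension 2, and average over $s\in[-1,1]$. The Taylor terms are translation invariant and add up to the local part, which is zero. The remainders have dimension 3 and cost a factor $C(1+r)^2$.

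Rescaling multiplies a monomial by $M^{2-\dim}$ and divides $r$ by $M$. This absorbs $(1+r)^2$, restores the factor $4^m$, and leaves $C/M$ with $C$ independent of $M$. Apply this bound to $(1-\mathcal L)\langle V\rangle_{g_n}$. If $\mathcal L_nV=0$, the remaining local term of $T_nV$ equals $-\mathcal L_{n+1}$ applied to the piece just bounded. This proves Eq. (5).

Bilinear insertions are multiplied by $M$ at each step, and odd ones by $M^{1/2}$. Their local part is the term of lowest degree at zero momentum. They have no constant term, since they are not SO(4) singlets, and the same argument gives Eq. (5) for them.

We now fix $M$ and put $\ell=\ln M$. The difference $g_n-g_\infty$ is $O(M^{-n})$ times a covariance obeying (A) and (B), and the difference between $g_{\ge n}$ and its limit is $O(M^{-n})$ times one obeying (A). By Cauchy's estimate, $T_n$, $N_n$ and $\mathcal L_n$ differ from their limits by relative errors $O(M^{-n})$.

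**c)** $\underline{\text{Chiral fixed points.}}$ The couplings $u$ do not decay, so we must show that they cause no flow at any order. Consider $\mathcal R_\infty$ on translation-invariant actions of $\psi_+$ alone. By Eq. (5) and the contraction principle, for small $u=(\zeta,\xi,\lambda)$ there is a unique small $W_+(u)$ such that

$$
\mathcal L_\infty W_+=u,\qquad \mathcal R_\infty(W_+)=W_++b(u)
$$

with $b(u)$ local. Both $W_+$ and $b$ are holomorphic in $u$. We claim that $b=0$.

The rotation $\psi_+(z)\to e^{i\omega/2}\psi_+(e^{i\omega}z)$ preserves the covariance. It fixes $\zeta$ and multiplies both $\xi$ and $\lambda$ by $e^{2i\omega}$. By uniqueness, $b$ transforms like $u$. Being holomorphic, $b_\zeta$ is therefore independent of $(\xi,\lambda)$, while $b_\xi$ and $b_\lambda$ are linear in $(\xi,\lambda)$. (A similar counting of spin truncates conformal perturbation theory in Ref. [13].) It remains to check orders zero and one in $\lambda$.

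At $\lambda=0$ the action is quadratic. Every nonlinear term is a chain containing $\hat g_\infty(k)$, which vanishes near $k=0$. At first order in $\lambda$ the new term is quartic with one field of each flavor, so no loop can close. The nonlinear terms attach chains to its legs, and these again vanish at zero momentum. Hence $b=0$.

The same construction applies to the insertions $\psi_+$ and $J^\nu_+$ under the linearized map at $W_+$. The factor by which their local part changes in one step is rotation invariant, so it depends on $\zeta$ alone. It can thus be computed at $\lambda=0$, where it equals 1 by the chain argument. We obtain exactly invariant insertions $\Psi_+(u)$ and $\mathcal J^\nu_+(u)$, which differ from their local parts by $O(u)$. The field $\psi_-$ is treated likewise.

The integrals over $\psi_+$ and $\psi_-$ factorize at $W=W_++W_-$. Consequently $W$ is a fixed point, and the linearized map at $W$ leaves invariant

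$$
X_\nu=\frac\pi8\int d^2z\,\mathcal J^\nu_+(z)\cdot\mathcal J^\nu_-(z)\quad\text{and}\quad i\Psi_+^T\Gamma\Psi_- . \tag{6}
$$

**d)** $\underline{\text{The flow and the critical line.}}$ Let $(u,y_c,y_s)=\mathcal L_nV_n$ and $Y=|y_c|+|y_s|$, and write

$$
V_n=W(u)+\sum_\nu y_\nu X_\nu(u)+\rho .
$$

The $y_\nu$ are real. Indeed, since $H$ is Hermitian, $V_n$ is invariant under the antilinear map that reverses $\tau$ and the order of the fields.

The initial values follow from Eq. (3) by substituting $f_j\to\psi_++(-1)^j\psi_-$ and $h^a_j\to2/\pi+2i(-1)^j\psi^a_+\psi^a_-$. The current-current part of the interaction per site is

$$
-\frac{2\delta}\pi\,(J^c_+\!\cdot J^c_-+J^s_+\!\cdot J^s_-)+\frac U8\,(J^c_+\!\cdot J^c_--J^s_+\!\cdot J^s_-).
$$

Therefore, at $n=0$,

$$
y_{c,s}=\frac{16\delta/\pi\mp U}{\pi v}+O(\delta^2). \tag{7}
$$

Assume inductively that $\|V_m\|\le\epsilon=K\delta$ for $m\le n$. The constants below are independent of $K$ once $\delta$ is small. Primes denote step $n+1$. By c), $\mathcal R_\infty$ fixes $W+\sum y_\nu X_\nu$ up to $O(Y^2)$. Also $\mathcal L_n\rho=O(\epsilon^2M^{-n})$. With Eq. (5) this gives

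$$
\begin{aligned}
|u'-u|+|y'-y|&\le C(Y^2+\epsilon\|\rho\|+\epsilon^2M^{-n}),\\
\|\rho'\|&\le\tfrac13\|\rho\|+C(Y^2+\epsilon^2M^{-n}).
\end{aligned}\tag{8}
$$

To reach the boundary we need errors proportional to each $y_\nu$ separately. Let $P_\nu$ be the average over $\mathrm{SU}(2)_\nu$ acting on $\psi_+$ alone, and let $Q_\nu=1-P_\nu$. Then $Q_\nu V_n=y_\nu X_\nu+Q_\nu\rho$. The covariances are invariant under these rotations, so $Q_\nu\mathcal R_n(P_\nu V_n)=0$. Every term of $Q_\nu V_{n+1}$ thus contains a factor $Q_\nu V_n$. Expand $\mathcal R_n(V_n)-\mathcal R_n(P_\nu V_n)$ about $W$, and put $e_n=\epsilon Y+\|\rho\|+\epsilon M^{-n}$. The result is

$$
\begin{aligned}
|y_\nu'-y_\nu+\ell y_\nu^2|&\le C(e_n|y_\nu|+\epsilon\|Q_\nu\rho\|),\\
\|Q_\nu\rho'\|&\le\tfrac13\|Q_\nu\rho\|+C(Y+e_n)|y_\nu|.
\end{aligned}\tag{9}
$$

The term $\ell y_\nu^2$ comes from the graph with one $\psi_+$ line and one $\psi_-$ line. Its loop integral is

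$$
\int d^2z\,\frac{\Phi(|z|)^2-\Phi(|z|/M)^2}{\pi^2|z|^2}=\frac{2\ell}\pi. \tag{10}
$$

A single contraction of two currents gives $\frac12\psi^T[\sigma,\sigma']\psi$ times the covariance. This vanishes between spin and pseudospin, and is $\pm2i\varepsilon^{ABC}J^C$ within one sector. The coefficient $\pi y_\nu/8$ therefore changes by $\frac12(\pi y_\nu/8)^2(-8)(2\ell/\pi)$, which means $y_\nu'-y_\nu=-\ell y_\nu^2$.

Say that $y_\nu$ is *released* at the first step $n_\nu$ at which $|y_\nu|>\|Q_\nu\rho\|$. Equation (9) gives two regimes.

- For $n<n_\nu$, the norm $\|Q_\nu\rho\|$ is at least halved at each step. Hence $|y_\nu|\le C\delta2^{-n}$ for $n\le n_\nu$, and $y_\nu$ moves in total by at most $C\epsilon\delta$ before release.
- For $n\ge n_\nu$, the inequality $|y_\nu|>\|Q_\nu\rho\|$ persists and $y_\nu'=y_\nu[1+O(\epsilon)]$. In particular the sign of $y_\nu$ no longer changes.

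It follows that $Y_m\le(1+C\epsilon)^{n-m}Y_n+C\delta2^{-m}$ for $m\le n$. Put $\theta=3/4$. Iterating the second lines of Eqs. (8) and (9), we find

$$
\|\rho_n\|\le C(Y_n^2+\delta\theta^n),\qquad \frac{\|Q_\nu\rho_n\|}{|y_\nu|}\le2^{n_\nu-n}+C(Y_n+\epsilon\theta^n)\quad(n\ge n_\nu).
$$

After release, therefore,

$$
y_\nu'=y_\nu\big[1-\ell y_\nu+O(\epsilon Y+\epsilon\theta^{\,n-n_\nu})\big]. \tag{11}
$$

Suppose that no coupling has been released with a negative sign. Let $\bar y$ be the largest released coupling, or zero if there is none. Then $Y\le2\bar y+C\delta2^{-n}$, and Eq. (11) gives

$$
\bar y'\le\bar y-\tfrac12\ell\,\bar y^2+C\delta(4/5)^n .
$$

Hence $Y_n\le C\delta/(1+\delta n)$ and $\sum_nY_n^2\le C\delta$. By Eq. (8), $\|V_{n+1}\|\le C\delta$. Choosing $K$ larger than this constant closes the induction.

For a positively released coupling and large $n$, Eq. (11) reads $1/y_\nu'=[1+O(\delta/n)]/y_\nu+\ell[1+O(\delta)]$. Its solution satisfies

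$$
\ell y_\nu=[1+O(\delta)]/n\qquad\text{for all large }n. \tag{12}
$$

A coupling whose initial modulus exceeds $C\delta^2$ is released with its initial sign. By Eq. (7), $y_s$ is always released positive. Define $U_c$ as the infimum of the values $U\ge0$ for which $y_c$ is not released positive. Equation (7) gives $U_c=16\delta/\pi+O(\delta^2)$.

Release with a given sign is a strict inequality at a finite step, so it is an open condition on $U$. At $U_c$ the coupling $y_c$ is therefore never released. Thus Eq. (12) holds for both couplings when $0\le U<U_c$. At $U=U_c$ it holds for $y_s$, while $|y_c|\le C\delta2^{-n}$.

**e)** $\underline{\text{Correlation functions.}}$ Let $O_n$ be the insertion of one of our operators at the origin, and let $Z_n$ be the real coefficients of its local part. For symmetric $\Gamma$ the only local term is the staggered one, $i\psi_+^T\Gamma\psi_-$. For antisymmetric $\Gamma$ there are also the two currents $i\psi_\pm^T\Gamma\psi_\pm$. Initially $|Z_0|$ is of order one, and so is the staggered coefficient for $\chi_t$ and $\chi_{sz}$.

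Write $O_n$ as the corresponding combination of the invariant insertions of c), plus a remainder $\rho^O_n$. The expansion about $W$ used for Eq. (8) gives

$$
\begin{aligned}
Z_{n+1}&=(1+\Lambda_n)Z_n+O(e_n|Z_n|+\delta\|\rho^O_n\|),\\
\|\rho^O_{n+1}\|&\le\tfrac13\|\rho^O_n\|+C(Y_n+e_n)|Z_n|,
\end{aligned}
$$

where $\Lambda_n$ is the first-order term in $y$ at $u=0$. By induction, $\|\rho^O_n\|\le C(Y_n+\theta^n)|Z_n|$. Hence

$$
Z_{n+1}=\big[1+\Lambda_n+O(\delta Y_n+\delta\theta^n)\big]Z_n. \tag{13}
$$

On the currents $\Lambda_n$ vanishes, since the loop has angular dependence $1/z^2$ or $1/\bar z^2$. For the staggered term, the contraction of $J^{\nu A}$ with $\psi$ gives $-\sigma^{\nu A}\psi$ times the covariance. By Eq. (10), $\Gamma$ changes by $-\frac\ell4\sum_{\nu,A}y_\nu\,\sigma^{\nu A}\Gamma\sigma^{\nu A}$. The sum over $A$ equals $-\Gamma$ if $\Gamma$ is a triplet of $\mathrm{SU}(2)_\nu$, and $3\Gamma$ if it is a singlet. On the staggered term, therefore,

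$$
\Lambda_n=\tfrac\ell4(y_s+y_c),\qquad\tfrac\ell4(y_s-3y_c),\qquad\tfrac\ell4(y_c-3y_s)
$$

for $(S,\eta)=(1,1)$, $(1,0)$ and $(0,1)$, respectively.

For $0\le U<U_c$, Eqs. (12) and (13) give $|Z_n|=n^{1/2+O(\delta)}$ in the first case and $|Z_n|\le n^{C\delta}$ in the other two. At $U_c$ they give $|Z_n|=n^{1/4+O(\delta)}$ in the first case and $|Z_n|\le n^{C\delta}$ in the third. In the second case at $U_c$, let $q_n$ be the ratio of the current coefficients to the staggered one, in modulus. Equation (13) yields

$$
q_{n+1}\le(1-\ell y_s/5)\,q_n+C\delta(1+q_n^2)(y_s+\theta^n).
$$

So $q_n$ stays bounded and is eventually $O(\delta)$. The staggered coefficient dominates and equals $n^{1/4+O(\delta)}$.

Now place two insertions at $0$ and $z$. At step $n$, the second derivative of the action with respect to their sources gains the term $M^{-2n}\mathcal E_n''(V_n)[O_n,O_n']$. By b), its norm without the factor $e^{\sqrt r}$ is $O(w_n)$, where

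$$
w_n=|Z_n|^2M^{-2n}e^{-\sqrt{|z|/M^n}} .
$$

The ultraviolet step contributes $O(w_0)$.

Later steps act linearly on this term, and each rescaling shrinks its field-dependent part by $16/M$. The constant that it finally leaves is therefore its Gaussian average, up to $O(\delta w_n)$. Replacing $V_n$ by zero and the insertions by their local parts costs $O((\delta+\theta^n)w_n)$. What remains is the free bubble made with $g_{\ge n}$, minus the one made with the later steps only.

Choose $N$ with $M^N\le|z|<M^{N+1}$. Since $Z_n$ changes by a relative amount $O(\delta)$ per step, we may replace it by $Z_N$ in these bubbles, at a total cost $O(\delta|Z_N|^2/|z|^2)$. The bubbles then telescope, and

$$
\langle O(z)O(0)\rangle=\Pi(z;Z_N)+O\big((\delta+\theta^N)|Z_N|^2/|z|^2\big). \tag{14}
$$

Here $\Pi$ is the free CF of the local operator with coefficients $Z_N$. A staggered coefficient $Z$ contributes asymptotically $(-1)^xZ^2\,\mathrm{tr}(\Gamma^T\Gamma)/(\pi|z|)^2$. The currents contribute their squared coefficients times $O(|z|^{-2})$. Since $N\simeq\ln d/\ell$ at $z=id$, Eq. (2) follows.

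**f)** $\underline{\text{Finite rings and gaps.}}$ Take a ring with CSC at inverse temperature $\beta\ge L$. Each covariance is replaced by the signed sum of its images, and each step is an identity between convergent power series. Properties (A) and (B) hold uniformly while $L_n=L/M^n\ge1$. Once $L_n<\pi$ no modes remain, because $|k_1|\ge\pi/L_n$.

Compare the action on this torus with the periodization of $V_n$, using the weaker weight $e^{\sqrt r/2}$. In the tree formula the tree lines unfold exactly into the plane, so only the Pfaffians differ. For a term of diameter below $L_n/2$, their entries change by $O(e^{-c\sqrt{L_n}})$. Linear interpolation between the two covariances bounds the change of a Pfaffian by this amount times $Cm^2\kappa^{m-2}$. The spare factor $(3/4)^m$ in b) absorbs $m^2$. For larger diameters, the unused half of the weight supplies $e^{-c\sqrt{L_n}}$.

The norm $\varepsilon_n$ of the difference thus obeys $\varepsilon_{n+1}\le C\varepsilon_n+C\delta e^{-c\sqrt{L_n}}$. Since $L_n$ decreases geometrically, $\varepsilon_n\le C\delta e^{-c\sqrt{L_n}}$, and all steps converge on the torus. For insertions the same estimate holds with $|Z_n|$ in place of $\delta$. Each term in the sum leading to Eq. (14) converges as $L\to\infty$, uniformly in $\beta$, and is dominated by $C|Z_n|^2M^{-2n}$. So the CF converge to those computed in e).

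At fixed $L$, the weights make the CF decay at large time separation, uniformly in $\beta$. Applied to the conserved operators $S^z$ and $\eta^z$, this shows that their mean squares vanish as $\beta\to\infty$. The limiting state is therefore a half-filled ground state with $S=\eta=0$.

Finally, let $\Delta_L$ be the lowest excitation energy with $S=\eta=1$. The triplet CF at $x=0$ is at most $Ce^{-\tau\Delta_L/v}$, whereas by Eq. (14) its limit decays as a power of $\tau$. Hence $\Delta_L\to0$. The multiplet contains a half-filled spin triplet and states with $L\pm2$ electrons, so both gaps close. Negative $U$ follows by exchanging spin and pseudospin. This proves Theorem 1.

**g)** $\underline{\text{Open shell rings with }t_{AB}>1.}$ Lieb's theorem [14] gives a singlet ground state on the line $t_{AB}=1$, $U\ne0$. Reflection positivity also yields a twofold ground state for spinless fermions [15]. For the three-body term in Eq. (3) we use instead two copies of the system, as in Ginibre's inequality [16].

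For $U=0$ and $\delta<0$,

$$
H=-\sum_j\sum_F J_F\prod_{a\in F}h^a_j ,
$$

where $F$ runs over the sets of one or three flavors and all $J_F>0$. The $h^a_j$ square to one. They anticommute for equal flavors on adjacent bonds and commute otherwise. The products $p_a=\prod_{j\,\rm even}h^a_j=\pm1$ are conserved, and OSC imply $\prod_{j\,\rm odd}h^a_j=-p_a$.

With these two products fixed, each flavor generates a full matrix algebra of size $2^{L/2-1}$. Counting dimensions shows that each sector $p=(p_1,\dots,p_4)$ carries its irreducible representation once. Translation maps $p$ to $-p$, and permutations of the flavors are symmetries. Let $d_p=d_{-p}$ be the number of ground states of $H$ that lie in sector $p$.

For each flavor take a ring of $L$ Pauli spins $\mathsf x,\mathsf y,\mathsf z$, and define

$$
(h_j,h_j')=\begin{cases}(\mathsf x_j\mathsf x_{j+1},\ \mathsf y_j\mathsf y_{j+1}),&j\text{ even},\\ (\mathsf y_j\mathsf y_{j+1},\ \mathsf x_j\mathsf x_{j+1}),&j\text{ odd}.\end{cases}
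$$

These are two commuting copies of the algebra. With $m=\frac12\sum_j\mathsf z_j$ we have $\prod\mathsf x\prod\mathsf y=(-1)^m$. On the space where all four $m_a$ are odd, both copies therefore have OSC, and $p'=-p$. Again by dimension, each pair of sectors occurs once. So $H+H'$ has exactly $\sum_pd_p^2$ ground states on this space.

In the $\mathsf z$ basis,

$$
H+H'=-\sum_{j,F}J_F\prod_{a\in F}\mathsf x^a_j\mathsf x^a_{j+1}\Big[1+\prod_{a\in F}(-\mathsf z^a_j\mathsf z^a_{j+1})\Big].
$$

All matrix elements are nonpositive. A term flips the pair $(j,j+1)$ in each flavor of $F$, provided that an even number of these pairs are parallel. Configurations with all four rings fully polarized are isolated. They have zero energy and are not ground states, since $H$ is traceless and nonzero.

The one-flavor terms connect all configurations with given $(m_1,\dots,m_4)$. If one ring is not fully polarized, a three-flavor term can change the $m_a$ of any two other rings by $\pm2$, with independent signs. We can first bring these three rings to $|m_a|=1$. They are then not fully polarized, since $L\ge4$, so the fourth can be brought there too. After that, any two signs can be reversed.

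There are thus at most two nontrivial connected components, and the Perron-Frobenius theorem gives $\sum_pd_p^2\le2$. The symmetries of $d_p$ force $d_p=1$ for $p=\pm(1,1,1,1)$ and $d_p=0$ otherwise. For even $L$, $2S$ and $2\eta$ have the same parity, so a two-dimensional invariant space consists of two singlets. Translation exchanges the two sectors, so the wave vectors differ by $\pi$. This proves Theorem 2.

The Berry phases $\gamma_c$ and $\gamma_s$ of Ref. [1] follow the lowest state of fixed wave vector while equal or opposite fluxes for the two spins increase by $2\pi$ from CSC. Halfway the ring has OSC, and the jumps are singlet-triplet crossings at that point [17]. Theorem 2 excludes these crossings on the entire half line $U=0$, $t_{AB}>1$.

It also fixes the Berry phases, provided that the followed state is nondegenerate at intermediate flux, as their definition requires. Put the flux on one bond. Then $e^{i\gamma}$ is the product of the parities, under reflection through that bond, of the states with CSC and OSC. The CSC state is nondegenerate by the Perron-Frobenius theorem, and the two OSC states are isolated by Theorem 2. Their parities are therefore constant along the half line.

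As $t_{AB}\to1$, the CSC state and the states with $p=\pm(1,1,1,1)$ become free-electron states; the latter are the ones selected by a weak alternation of the hopping. In each of them both spins occupy the same Slater determinant, so all parities are even. Spreading the flux uniformly adds $(2\pi/L)\sum_jj\langle n_{j\uparrow}\pm n_{j\downarrow}\rangle$, which is $\pi$ for the charge and $0$ for the spin, modulo $2\pi$. Hence $(\gamma_c,\gamma_s)=(\pi,0)$ for every even $L\ge4$. This is the value that Ref. [1] associates with the dimerized phase.

In conclusion, the gapless triplet phase of the half-filled chain exists in the thermodynamic limit, and triplet dominance ends on a line where the spin and triplet CF share the same logarithmic exponent, up to $O(\delta)$. This accounts for the similar decay of the two CF seen near the transition in Ref. [1]. For $U=0$ and $t_{AB}>1$, the level ordering is fixed for all sizes and couplings. Parts of the phase diagram remain unproved. We have not estimated $\delta_0$, computed the Berry phases inside the triplet phase, or shown that a gap opens for $|U|>U_c$ or $t_{AB}>1$.

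---

[1] A. A. Aligia, K. Hallberg, C. D. Batista and G. Ortiz, cond-mat/9903213.

[2] G. I. Japaridze and A. P. Kampf, Phys. Rev. B **59**, 12822 (1999).

[3] A. A. Aligia and L. Arrachea, Phys. Rev. B **60**, 15332 (1999).

[4] T. Giamarchi and H. J. Schulz, Phys. Rev. B **39**, 4620 (1989); J. Voit, Phys. Rev. B **45**, 4027 (1992).

[5] L. Arrachea and A. A. Aligia, Phys. Rev. Lett. **73**, 2240 (1994); A. Schadschneider, Phys. Rev. B **51**, 10386 (1995).

[6] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[7] G. Benfatto, P. Falco and V. Mastropietro, Commun. Math. Phys. **330**, 153 (2014); **330**, 217 (2014).

[8] G. Benfatto and V. Mastropietro, Commun. Math. Phys. **258**, 609 (2005).

[9] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[10] A. Giuliani, V. Mastropietro and S. Rychkov, J. High Energy Phys. 01 (2021) 026.

[11] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **102**, 1 (1985); A. Lesniewski, *ibid.* **108**, 437 (1987). For the Pfaffian form see A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53**, 095214 (2012).

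[12] W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008).

[13] J. L. Cardy, Nucl. Phys. B **389**, 577 (1993).

[14] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[15] Z.-C. Wei, X.-J. Han, Z.-Y. Xie and T. Xiang, Phys. Rev. B **92**, 161105 (2015).

[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[17] M. Nakamura, K. Nomura and A. Kitazawa, Phys. Rev. Lett. **79**, 3214 (1997); A. A. Aligia, Europhys. Lett. **45**, 411 (1999).
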